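\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{\bf\Large Massera's theorem for monotone cyclic feedback systems\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Using topological degree and the Nielsen--Thurston classification of braids, we prove that a $T$-periodic monotone cyclic feedback system of any dimension has a $T$-periodic solution if and only if it has a bounded solution. Global existence is required only of the scalar equations with frozen input, so the couplings may grow arbitrarily fast. The result applies to $u^{(n)}+g(u)=p(t)$ for every strictly monotone $g$ of class $\mathcal{C}^{1}$ and to chains of $\phi$-Laplacian operators. We also treat rings with nearest neighbor interactions and linear growth.
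\end{abstract}

\section{Introduction}\label{s1}

This paper gives a necessary and sufficient condition for the existence of $T$-periodic solutions to the cyclic feedback system
\begin{equation}\tag{$\mathscr{S}$}
x_{k}'=f_{k}(t,x_{k},x_{k+1}),\qquad k=1,\dots,n,\qquad x_{n+1}=x_{1},
\end{equation}
where $n\geq2$. The real functions $f_{k}$ are continuous, $T$-periodic in $t$, and have continuous partial derivatives in the space variables.

Systems of this form describe biochemical control loops. They also include higher order equations with nonlinear differential operators. Their periodic problem was studied by Capietto, Qian and Zanolin \cite{CQZ} and by Feltrin and Zanolin \cite{FZ}. The continuation theorems in \cite{FZ} give a periodic solution once a homotopy, a priori bounds along it, and a nonzero Brouwer degree have been provided. In the plane a different criterion is available, whose main hypothesis is also necessary (cf.~\cite{Ma,Or}).

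\begin{theorem}[Massera]\label{massera}
Consider a $T$-periodic planar system with uniqueness for the Cauchy problems and with all solutions defined in the future. If one solution is bounded in the future, then there exists a $T$-periodic solution.
\end{theorem}

This result is the periodic counterpart of the Poincar\'e--Bendixson theorem. It rests on Brouwer's theory of plane homeomorphisms and is false in dimension three. It has been extended to nonlinear systems which reduce to dimension one or two, such as the class of R.~A.~Smith \cite{RS}, and to open tridiagonal chains, whose bounded solutions are asymptotically $T$-periodic \cite{HS91}.

Mallet-Paret and Smith \cite{MPS} proved the Poincar\'e--Bendixson theorem, in every dimension, for autonomous systems $(\mathscr{S})$ with monotone couplings. It is thus natural to ask whether Theorem~\ref{massera} holds for the periodic ones. Limit sets of their Poincar\'e maps are known to embed in the plane (see Tere\v{s}\v{c}\'ak \cite{Te} and Gao and Zhou \cite{GZ}). This does not produce a fixed point, and it says nothing when the limit set is finite. Periodic solutions are obtained in \cite{WWZ} under additional hypotheses which lead to global convergence. To our knowledge, it was not even known whether a subharmonic solution forces a harmonic one.

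We answer the question under the following assumptions.
\begin{itemize}
\item[$(f_{1})$] There are $\delta_{k}\in\{-1,1\}$ and a closed set $E\subseteq\R$ with empty interior such that $\delta_{k}\,\partial_{v}f_{k}(t,u,v)>0$ whenever $v\notin E$.
\item[$(f_{2})$] For every $k$ and every constant $v$, all solutions of the scalar equation $u'=f_{k}(t,u,v)$ are defined on $\R$.
\end{itemize}

\begin{theorem}\label{main}
Assume $(f_{1})$ and $(f_{2})$. Then $(\mathscr{S})$ has a $T$-periodic solution if and only if it has a solution which is defined and bounded on a half-line.
\end{theorem}

Both positive and negative feedback are allowed, and solutions of $(\mathscr{S})$ may blow up. Neither hypothesis can be dropped (see Section~\ref{s6}). Condition $(f_{2})$ is automatic when $f_{k}$ does not depend on $x_{k}$, and we obtain the following.

\begin{corollary}\label{cor}
Let $g_{1},\dots,g_{n}\in\mathcal{C}^{1}(\R)$ be strictly monotone and let $p_{1},\dots,p_{n}$ be continuous and $T$-periodic. If the cyclic system $x_{k}'=g_{k}(x_{k+1})+p_{k}(t)$ has a solution bounded on a half-line, then it has a $T$-periodic solution. The same holds for
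\[
u^{(n)}+g(u)=p(t),
\]
with $g\in\mathcal{C}^{1}(\R)$ strictly monotone and $p$ continuous and $T$-periodic.
\end{corollary}

In the last equation it suffices that $u$ itself be bounded, by the Landau--Kolmogorov inequalities. The choice $g_{k}=\varphi_{k}^{-1}$ gives the operators $(\varphi_{n-1}(\ldots(\varphi_{1}(u'))'\ldots))'$ considered in \cite{CQZ,FZ}, provided that $\varphi_{k}^{-1}\in\mathcal{C}^{1}(\R)$.

Our method also covers interactions with both neighbors.

\begin{theorem}\label{main2}
Let $n\geq3$ and consider, with indices modulo $n$ and the same regularity and periodicity as above, the system $x_{k}'=f_{k}(t,x_{k-1},x_{k},x_{k+1})$. Suppose that, for some $\delta_{k}\in\{-1,1\}$ and $C>0$,
\[
\delta_{k}\frac{\partial f_{k}}{\partial x_{k+1}}>0,\qquad
\delta_{k}\frac{\partial f_{k+1}}{\partial x_{k}}\geq0,\qquad
|f(t,x)|\leq C(1+|x|).
\]
If there is a solution bounded on a half-line, then there is a $T$-periodic solution.
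\end{theorem}

The proofs do not use an invariant plane (cf.~Remark~\ref{noplane}). A subharmonic solution defines two commuting braids: one is traced as time runs over a period, the other as the index $k$ runs around the cycle. We show that this pair forces a nonzero degree on a set of $T$-periodic functions linked with the subharmonic.

Several ideas come from earlier work. Linked fixed points of planar maps were found through Nielsen--Thurston theory by Gambaudo \cite{Ga} and Kolev \cite{Ko}. Franks, Handel and Parwani \cite{FHP} applied that theory to commuting diffeomorphisms. Indices relative to a ``skeleton'' of known solutions, and their stabilization by additional variables, were developed by Ghrist, van den Berg and Vandervorst \cite{GVV} for autonomous lattice systems; see \cite{LC} for related constructions and \cite{BGVW} for the Cauchy--Riemann version. There the skeleton is stationary, whereas here its strands are permuted by the dynamics.

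The paper is organized as follows. Section~\ref{s2} collects the linear theory. In Section~\ref{s3} we define the degree relative to a skeleton, both for cyclic systems and for Cauchy--Riemann equations on a torus. In Section~\ref{s4} we prove that it does not vanish (Theorem~\ref{index}), which is the core of the paper. In Section~\ref{s5} we approximate a recurrent solution by skeletons and derive a priori bounds from linking, thus proving Theorems~\ref{main} and~\ref{main2}. Section~\ref{s6} contains counterexamples. The topological results that we quote are stated in Appendix~\ref{app}.

As for notation, $\ii$ is the imaginary unit, $\db:=\partial_{t}+\ii\partial_{s}$ and $[y]_{\pm}:=\max\{\pm y,0\}$. The norm $\|\cdot\|$ is the $\sup$-norm, and $C$ is a constant which may change from line to line. As in \cite{FZ}, the Leray--Schauder degree $\deg_{LS}$ is used on possibly unbounded open sets in which the fixed point set is compact. We use its reduction formula \cite[Lemma~2.2]{FZ}: if a compact map takes values in a closed subspace, the degree can be computed in that subspace.

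\section{Sign changes in linear cyclic systems}\label{s2}

For $n\geq2$ and $\Delta\in\{-1,1\}$, let $X=X_{n,\Delta}$ be the $n$-dimensional space of real sequences $(z_{k})_{k\in\Z}$ with $z_{k+n}=\Delta z_{k}$, endowed with the maximum norm $|\cdot|$. Set $\Delta=\delta_{1}\cdots\delta_{n}$. After changing the sign of some unknowns and replacing $E$ by $E\cup(-E)$, we regard the systems of Section~\ref{s1} as systems in $X$ with all $\delta_{k}=1$.

If $z\in X$ has no zero entries, let $V(z)$ be the number of $k\in\{1,\dots,n\}$ with $z_{k}z_{k+1}<0$, so that $(-1)^{V(z)}=\Delta$. For $z\neq0$, let $V^{-}(z)$ and $V^{+}(z)$ be the lower and upper limits of $V$ at $z$. They are lower and upper semicontinuous, respectively. We say that $z$ is \textit{regular} if
\[
z_{k}=0\quad\Longrightarrow\quad z_{k-1}z_{k+1}<0 .
\]
This is equivalent to $V^{-}(z)=V^{+}(z)$.

Regularity has a geometric meaning. Let $Wz\colon\R\to\C$ be the piecewise affine map with vertices
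\[
Wz(k/n):=\ii^{k}(z_{k}+\ii z_{k+1}).
\]
Then $Wz(s+1)=\mu\,Wz(s)$, where $\mu:=\Delta\ii^{n}$. On the $k$-th edge, that is for $(k-1)/n\leq s\leq k/n$, the point $\ii^{-k}Wz(s)$ goes from $z_{k}-\ii z_{k-1}$ to $z_{k}+\ii z_{k+1}$. Hence \textit{$z$ is regular if and only if $Wz$ never vanishes}. Moreover, $W$ is a linear isomorphism onto the space of all such polygons whose $k$-th edge is a real multiple of $\ii^{k+1}$ for every $k$.

We consider linear systems in $X$ of the form
\begin{equation}\label{lin}
z_{k}'=c_{k}^{-}(t)z_{k-1}+c_{k}^{0}(t)z_{k}+c_{k}^{+}(t)z_{k+1},\qquad c_{k}^{\pm}\geq0,
\end{equation}
with measurable coefficients which are $n$-periodic in $k$. Given $L>0$, draw an arrow $k\to k\pm1$ in $\Z/n\Z$ if $\int_{t}^{t+L}c_{k}^{\pm}\geq1/L$ for all $t$. We say that \eqref{lin} belongs to $\mathcal{L}(L)$ if its coefficients are bounded by $L$ and this graph is strongly connected. The class $\mathcal{L}(L)$ is translation invariant and sequentially weak-$*$ compact.

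The next lemma is a variant of known results (cf.~\cite{MPS,HS90,BSZM} for the first part and \cite{CLM,Te} for the second). We include a proof, since our coefficients may vanish.

\begin{lemma}\label{sign}
There exists $\tau=\tau(n,L)>0$ such that the following hold for every system in $\mathcal{L}(L)$.
\begin{itemize}
\item[$(i)$] Every nontrivial solution satisfies $V^{+}(z(t'))\leq V^{-}(z(t))$ for $t'\geq t+\tau$.
\item[$(ii)$] Let $m$ be a value of $V$. The solutions with $V^{+}(z(t))\leq m$ for all $t\in\R$ form, together with $0$, a linear space. The same is true of those with $V^{-}(z(t))\geq m$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a value $m<n$ of $V$ (an upper bound by $n$ is trivial) and put $d=m+1$.

\step{Step~1. Minors.} Given $d$ solutions, consider their $d\times d$ minors, indexed by the $d$-subsets of $\{1,\dots,n\}$. Differentiating row by row gives a linear system for the minors. Its off-diagonal terms correspond to moving one index $k$ to a free site $k\pm1$, with coefficient $c_{k}^{\pm}$. A move between $n$ and $1$ carries the factor $\Delta(-1)^{d-1}=1$, so this system is cooperative.

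By strong connectedness, any $d$-subset can be turned into any other by moves along arrows. Hence, for a suitable $\tau$, the transition matrices over time $\tau$ have all their entries between two positive constants. In particular, if a $d$-dimensional space of solutions has nonnegative minors at time $t$, it has positive minors at all times $t'\geq t+\tau$.

\step{Step~2. Proof of $(i)$.} If $V^{-}(z)\leq m$, we can split $(z_{1},\dots,z_{n})$ into $d$ consecutive blocks of constant weak sign. Then $z$ lies in the span of $d$ nonzero nonnegative vectors supported on these blocks, and this span has nonnegative minors.

Conversely, let $y\neq0$ belong to a $d$-dimensional space with positive minors. If $V^{+}(y)>m$, then $V^{+}(y)\geq m+2$, so $y$ alternates weakly in sign on $d+1$ of the indices $1,\dots,n$. The determinant formed on these rows by $y$ and a basis of the space vanishes. Its expansion along $y$ has all terms of one weak sign. Thus $y$ vanishes on these rows, and so $y=0$, a contradiction. Therefore $V^{+}(y)\leq m$, and $(i)$ follows from Step~1.

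\step{Step~3. Proof of $(ii)$.} The transition matrices of Step~1 contract Hilbert's projective metric uniformly \cite{Bi}. So the images at time $0$ of the nonnegative cone at time $-j\tau$ shrink to a single ray as $j\to\infty$. Let $V^{+}(z(t))\leq m$ for all $t$. By Step~2, $z$ belongs to a $d$-dimensional space $Y_{j}$ of solutions with nonnegative minors at time $-j\tau$. Then $Y_{j}$ converges to a space $Y$ determined by that ray, hence independent of $z$, and $z\in Y$. Since $Y$ has positive minors at all times, its nonzero elements satisfy $V^{+}\leq m$.

For the last assertion, apply this to $(-1)^{k}z_{k}(-t)$. This sequence solves a system in $\mathcal{L}(L)$, with $\Delta$ replaced by $(-1)^{n}\Delta$, and $V^{\pm}$ becomes $n-V^{\mp}$.
\end{proof}

We call a solution \textit{regular} if $z(t)$ is regular for all $t\in\R$. In this case $V^{\pm}(z(t))$ is constant.

\begin{lemma}\label{reg}
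The following hold for systems in $\mathcal{L}(L)$.
\begin{itemize}
\item[$(i)$] A nontrivial solution $z$ is regular if it is a pointwise limit of regular solutions (of possibly different systems), or if $z(\cdot+t_{\nu})\to z$ pointwise for some $t_{\nu}\to+\infty$. In particular, nontrivial periodic solutions are regular.
\item[$(ii)$] There is $\eta=\eta(n,L)>0$ such that $\min_{s}|Wz(t)(s)|\geq\eta|z(t)|$ for every regular solution $z$ and every $t$.
\item[$(iii)$] If $y$, $z$ and $y-z$ are regular solutions of the same system, then every nonzero linear combination of $y$ and $z$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{sign}$(i)$, applied at a minimum point of $V^{-}(z(\cdot))$, both $V^{\pm}(z(t))$ equal one constant for large $t$. So in either case of $(i)$, semicontinuity gives $m$ with $V^{-}(z(t))\leq m\leq V^{+}(z(t))$ for all $t$. Then
\[
V^{+}(z(t))\leq V^{-}(z(t-\tau))\leq m\leq V^{+}(z(t+\tau))\leq V^{-}(z(t)),
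\]
which proves $(i)$. If $(ii)$ failed, by translating, normalizing and using the compactness of $\mathcal{L}(L)$ we would contradict $(i)$.

In $(iii)$, each of the three solutions is a combination of the other two. By Lemma~\ref{sign}$(ii)$, both the largest and the smallest of the three values of $V$ occur at least twice. So the three values coincide, and Lemma~\ref{sign}$(ii)$ gives the conclusion.
\end{proof}

\section{Topological degree relative to a skeleton}\label{s3}

Fix $\mu\in\{\pm1,\pm\ii\}$. Let $\mathcal{Y}$ be the real Banach space of continuous maps $v\colon\R^{2}\to\C$ with
\[
v(t+T,s)=v(t,s),\qquad v(t,s+1)=\mu\,v(t,s).
\]
A \textit{skeleton of order} $N\geq2$ is a continuous map $w$ satisfying the same conditions with $NT$ in place of $T$, and whose \textit{strands} $w_{j}:=w(\cdot+jT,\cdot)$, $0\leq j<N$, take distinct values at each point.

Suppose that $v\in\mathcal{Y}$ \textit{avoids} $w$, namely that $v-w$ never vanishes, and fix $s$. The \textit{winding number} of $v$ is that of the loop $(v-w)(t,s)$, $0\leq t\leq NT$, around $0$. Let $\mathcal{M}$ be the complement in $(\R/T\Z)\times\C$ of the closed braid formed by the strands $w_{j}(\cdot,s)$. We say that $v$ is \textit{linked} with $w$ if the graph of $v(\cdot,s)$ is not freely homotopic in $\mathcal{M}$ to a loop in $\{(t,\zeta)\colon|\zeta|>\|w\|\}$.

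By isotopy extension, both notions are independent of $s$ and are preserved under deformations of $(v,w)$ in which $v$ avoids $w$. We set
\[
\Omega_{\ell}(w):=\{v\in\mathcal{Y}\colon v\text{ avoids }w,\text{ is linked with it, and has winding number }\ell\}.
\]
This set is open, its boundary points do not avoid $w$, and
\begin{equation}\label{local}
\min_{t}|v(t,s)|\leq\|w\|\qquad\text{for all } s\in\R \text{ and } v\in\overline{\Omega_{\ell}(w)}.
\end{equation}

We study two problems in parallel.
\begin{itemize}
\item[$(O)$] The system $x_{k}'=f_{k}(t,x_{k-1},x_{k},x_{k+1})$ in the space $\mathcal{C}_{T}$ of continuous $T$-periodic maps $\R\to X$. The field is \textit{admissible} if each $f_{k}$ is continuous, $T$-periodic in $t$, globally Lipschitz in the other arguments and nondecreasing in $x_{k-1}$, and if $f_{k}-cx_{k+1}$ is nondecreasing in $x_{k+1}$ for some $c>0$. We identify $x$ with $Wx\in\mathcal{Y}$; in particular $\min|x|$ means $\min_{t,s}|Wx|$. The skeletons of $(O)$ are the $\mathcal{C}^{1}$ maps $a\colon\R\to X$ such that $Wa$ is a skeleton.
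\item[$(CR)$] The equation $\db v=F(t,s,v)$ in $\mathcal{Y}$. The field is \textit{admissible} if it is continuous, $T$-periodic in $t$, globally Lipschitz in $v$, and $F(t,s+1,\mu v)=\mu F(t,s,v)$. The skeletons of $(CR)$ are the smooth ones.
\end{itemize}
We write both problems as $Dv=F(v)$. In both cases the admissible fields form a convex set, and $(D+1)^{-1}$ exists and is compact from $L^{\infty}$ to the continuous functions. For $(CR)$ this follows from elliptic regularity, since the symbol of $\db+1$ has real part in $1+\frac{\pi}{2}\Z$. We define the coincidence degree
\[
\deg(F,\Omega):=\deg_{LS}\bigl(I-(D+1)^{-1}(I+F),\Omega,0\bigr).
\]
If the equation is rewritten by inverting another operator $D+B$, with $B$ linear of order zero, the degree changes at most by a sign independent of $\Omega$, by the product formula.

\begin{lemma}\label{basic}
Let $F$ be admissible and let $w$ be a skeleton, for either problem.
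\begin{itemize}
\item[$(i)$] If $Dw=F(w)$, then every $T$-periodic solution avoids $w$.
\item[$(ii)$] Every $T$-periodic $v$ with $Dv\in L^{\infty}$ satisfies
\[
\|v\|\leq C\bigl(1+\min|v|+\|Dv-F(v)\|\bigr),
\]
where $C$ is uniform on any segment of admissible fields.
\item[$(iii)$] There is a field $G$ with $\|G\|\leq\|Dw-F(w)\|$ such that $F+G$ is admissible and $Dw=(F+G)(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
Using difference quotients, write $F(v)-F(\tilde v)=c\,(v-\tilde v)$. For $(O)$, $c$ is the matrix of a system in some $\mathcal{L}(L)$. For $(CR)$, it is a complex function bounded by the Lipschitz constant of $F$.

We claim that a nontrivial periodic solution of $Dz=cz$, with $c$ periodic, has no zeros. For $(O)$ this is Lemma~\ref{reg}$(i)$. For $(CR)$, write the mean value of $c$ as $\ii\lambda_{1}-\lambda_{2}$, with $\lambda_{1},\lambda_{2}\in\R$, and let $h$ be a continuous doubly periodic solution of $\db h=c-\ii\lambda_{1}+\lambda_{2}$. Liouville's theorem gives
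\begin{equation}\label{similar}
z=\text{const}\cdot\exp\bigl(h+\ii(\lambda_{1}t+\lambda_{2}s)\bigr),\qquad|\lambda_{1}|\leq\|c\|.
\end{equation}
The claim follows, and it yields $(i)$.

If $(ii)$ failed along a sequence $v^{\nu}$, then a subsequence of $v^{\nu}/\|v^{\nu}\|$ would converge uniformly to a nontrivial periodic solution of such a linear equation having a zero. This contradicts the claim.

For $(iii)$, put $e=Dw-F(w)$. In the case $(CR)$, take
\begin{equation}\label{GCR}
G(t,s,\zeta)=\sum_{j=0}^{N-1}e(t+jT,s)\,\chi(|\zeta-w_{j}(t,s)|),
\end{equation}
where $\chi$ is a smooth cut-off function with small support, equal to $1$ near $0$. In the case $(O)$, with skeleton $a$, let $q_{k}(z)=|z_{k}|+[z_{k-1}]_{-}+[z_{k+1}]_{-}$, which is positive on regular vectors. For $1\leq k\leq n$, take
\begin{equation}\label{GO}
G_{k}(t,x)=\max\Bigl\{-\|e_{k}\|,\ \max_{j}\bigl[e_{k}(t+jT)-Mq_{k}(x-a(t+jT))\bigr]\Bigr\}.
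\end{equation}
This function is nondecreasing in $x_{k\pm1}$, and $G(t,a(t))=e(t)$ if $M$ is large.
\end{proof}

By $(iii)$, every skeleton $w$ solves an equation with an admissible field $F$. We define
\[
d_{\ell}(w):=\deg(F,\Omega_{\ell}(w)).
\]
By $(i)$, $(ii)$ and \eqref{local}, the solutions linked with $w$ form a compact set, also along a convex homotopy of such fields. Hence $d_{\ell}(w)$ is well-defined, independent of $F$, and zero for all but finitely many $\ell$. It can also be computed when the skeleton is only an approximate solution.

\begin{lemma}\label{stable}
Let $F$ be a uniform limit of admissible fields and let $\rho>0$. Then the set $\Sigma$ of $T$-periodic solutions of $Dv=F(v)$ with $\min|v|\leq\rho$ is compact. Let $w^{\nu}$ be skeletons, of arbitrary orders, such that
\[
\|w^{\nu}\|\leq\rho,\qquad\|Dw^{\nu}-F(w^{\nu})\|\to0,\qquad
\liminf_{\nu\to\infty}\ \inf_{v\in\Sigma}\ \min|v-w^{\nu}|>0 .
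\]
Then, for all large $\nu$, we have $d_{\ell}(w^{\nu})=\deg(F,\Omega_{\ell}(w^{\nu}))$ for every $\ell$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{basic}$(ii)$ to one admissible field at finite distance from $F$. It follows that any sequence with $\min|v^{\nu}|\leq\rho$ and $\|Dv^{\nu}-F(v^{\nu})\|\to0$ has a subsequence converging to a point of $\Sigma$. In particular, $\Sigma$ is compact.

By Lemma~\ref{basic}$(iii)$, there are admissible fields $F^{\nu}$, converging uniformly to $F$, with $Dw^{\nu}=F^{\nu}(w^{\nu})$. Along the convex homotopy from $F$ to $F^{\nu}$, the solutions with $\min|v|\leq\rho$ are close to $\Sigma$ for large $\nu$, and so they avoid $w^{\nu}$. We conclude by \eqref{local} and homotopy invariance.
\end{proof}

In particular, $d_{\ell}(w)$ is locally constant in the $\mathcal{C}^{1}$-topology. After mollifying the homotopy, we deduce that \textit{two skeletons of the same problem which are homotopic through skeletons have the same degrees}. For $(O)$, homotopies are understood to take values in $X$.

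\section{Computation of the degree: homotopy to a symmetric equation}\label{s4}

We first treat $(CR)$, where every deformation of the skeleton is allowed. Write $\mu=e^{\ii\theta}$ with $|\theta|\leq\pi$. Multiplication by $e^{-\ii\theta s}$ preserves admissibility, linking and winding numbers, and it reduces $(CR)$ to the case $\mu=1$. The degrees are preserved up to a common sign.

\begin{lemma}\label{CR}
Every skeleton $w$ of $(CR)$ satisfies $\sum_{\ell}d_{\ell}(w)\neq0$.
\end{lemma}

\begin{proof}
We take $\mu=1$ and argue by induction on $N$. The strands define a map from the torus $\R^{2}/(T\Z\times\Z)$ to the space $\mathrm{Conf}_{N}$ of $N$-point subsets of $\C$. This space is aspherical. Hence the homotopy class of the map is determined, up to simultaneous conjugation, by the commuting braids $\alpha$ and $\beta$ traced in the directions $t$ and $s$. The braid $\alpha$ permutes the strands cyclically, while $\beta$ fixes each of them. We use Theorem~\ref{braids} throughout.

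\step{Step~1. The reducible case.} Suppose that $\alpha$ is neither periodic nor pseudo-Anosov. The outermost curves of its canonical reduction system are preserved by $\alpha$ and $\beta$. As $\alpha$ is transitive, they bound $N'$ discs, each containing $N/N'$ points, with $2\leq N'<N$. The discs are permuted cyclically by $\alpha$ and are fixed by $\beta$.

By Theorem~\ref{braids}$(a)$, the commuting pair $\alpha,\beta$ is realized by a map of the torus into the space of labelled configurations. Thus $w$ is homotopic to $w^{\varepsilon}=\bar w+\varepsilon u$, for all small $\varepsilon>0$, where $\bar w$ is a smooth skeleton of order $N'$ and $u$ is smooth. Let $F$ be admissible with $\db\bar w=F(\bar w)$. By Lemma~\ref{stable}, for small $\varepsilon$ the degrees of $w^{\varepsilon}$ can be computed with $F$. The relevant solutions stay outside a fixed tube around $\bar w$ which contains $w^{\varepsilon}$.

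We claim that such a solution $v$ is linked with $w^{\varepsilon}$ if and only if it is linked with $\bar w$. The boundary torus of the tube splits the fundamental group of the manifold $\mathcal{M}$ associated with $w^{\varepsilon}$ as an amalgamated product $\Gamma_{1}*_{H}\Gamma_{2}$, where $\Gamma_{1}$ is the group associated with $\bar w$. Elements of $H$ cover $\R/T\Z$ a multiple of $N'$ times, while the graph of $v(\cdot,s)$ covers it once. So this graph gives an element of $\Gamma_{1}$ which is not conjugate into $H$. Such an element is conjugate to another element of $\Gamma_{1}$ in the product only if it is so in $\Gamma_{1}$ (cf.~\cite[Theorem~4.6]{MKS}). Since the loops near infinity lie in $\Gamma_{1}$, the claim follows.

Hence $\sum d_{\ell}(w)=\sum d_{\ell}(\bar w)$, which is nonzero by induction.

\step{Step~2. A symmetric model.} In the remaining cases we choose a basis of the lattice $T\Z\times\Z$, with corresponding braids $\beta_{1},\beta_{2}$, such that $\beta_{1}$ is periodic. If $\alpha$ is periodic, we take $\beta_{1}=\alpha$. If $\alpha$ is pseudo-Anosov, its centralizer is isomorphic to $\Z^{2}$ and contains $\beta$ and the full twist. So some nonzero lattice vector gives a power of the full twist, and we take the primitive vector in that direction.

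Let $(\sigma_{1},\sigma_{2})$ be the linear coordinates in this basis. By Theorem~\ref{braids}$(c)$, after a homotopy the set of strands at $(\sigma_{1},\sigma_{2})$ is
\[
e^{\ii\vartheta\sigma_{1}}Z(\sigma_{2}),
\]
where $\vartheta\in2\pi\mathbb{Q}$ and $Z$ is a smooth loop in $\mathrm{Conf}_{N}$ with $e^{\ii\vartheta}Z=Z$. The formula
\[
(r*v)(\sigma_{1},\sigma_{2})=e^{-\ii\vartheta r}v(\sigma_{1}+r,\sigma_{2})
\]
is periodic in $r$, so it defines an isometric action of a circle on $\mathcal{Y}$. The action commutes with $\db$ and with the field $F$ given by \eqref{GCR} for $e=\db w$. It preserves the set of maps avoiding $w$, and therefore, by connectedness, each $\Omega_{\ell}(w)$. By Theorem~\ref{S1}, $\sum d_{\ell}(w)$ can be computed in the subspace $\mathcal{Y}_{0}$ fixed by the action.

\step{Step~3. The case $e^{\ii\vartheta}\neq1$.} Here $\mathcal{Y}_{0}=\{0\}$, so the sum equals $1$ provided that $0$ avoids $w$ and is linked with it. Whether a rotation invariant set contains $0$ depends only on its cardinality. If our configurations contained $0$, one strand would vanish identically, which is impossible since the strands are translates of each other. So $0$ avoids $w$, with some winding number $\ell$.

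By continuity, $e^{\ii\vartheta}w=w_{j}$ for a fixed $j$. Thus $\arg w(\cdot,s)$ increases by a constant amount over any time $jT$. This amount equals $2\pi j\ell/N$ and is not in $2\pi\Z$, so $N$ does not divide $\ell$. On the other hand, $\ell$ is the degree of the map
\[
\mathcal{M}\to\C\setminus\{0\},\qquad(t,\zeta)\mapsto\prod_{i=0}^{N-1}(\zeta-w_{i}(t,s)),
\]
along the graph of $0$. Along any loop near infinity this degree is a multiple of $N$. Hence $0$ is linked with $w$.

\step{Step~4. The case $e^{\ii\vartheta}=1$.} Now $\beta_{1}$ is a power of the full twist. Then $\beta_{1}\neq\alpha$, so $\alpha$ is pseudo-Anosov. Modulo full twists we have $\alpha=\beta_{2}^{p}$ with $p\neq0$. Hence $\beta_{2}$ is pseudo-Anosov and fixes no point of $Z(0)$.

The space $\mathcal{Y}_{0}$ consists of the maps $v=e^{\ii\vartheta\sigma_{1}}\gamma(\sigma_{2})$ with $\gamma$ of period $1$. Since $\db\sigma_{2}$ is a nonzero constant, $(CR)$ becomes a $1$-periodic Lipschitz ordinary differential equation for $\gamma$ in the plane. Its Poincar\'e map $P$ preserves $Z(0)$ and represents $\beta_{2}$ modulo full twists. The manifold $\mathcal{M}$ is the mapping torus of $P^{p}$ on $\C\setminus Z(0)$, and the graph of $v(\cdot,0)$ is the closed orbit through $\gamma(0)$.

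By Krasnosel'ski\u{\i}'s duality theorem \cite{KZ}, the degree of a compact isolated set of periodic solutions equals, up to sign, the fixed point index of the Poincar\'e map on their initial values. For the linked solutions this index is at least $1$, by Lemma~\ref{nielsen}.
\end{proof}

To transfer this result to $(O)$, we first enlarge the dimension. Define $J\colon X_{n,\Delta}\to X_{n+2,-\Delta}$ by
\[
J(x_{1},\dots,x_{n}):=(x_{1},\dots,x_{n},\Delta x_{1},-x_{n}).
\]
The number $\mu$ does not change. The polygon $WJx$ is obtained from $Wx$ by inserting two null edges at the $n$-th vertex. So $J$ preserves skeletons, linking and winding numbers.

\begin{lemma}\label{stab}
Every skeleton $a$ of $(O)$ satisfies $d_{\ell}(Ja)=\pm d_{\ell}(a)$.
\end{lemma}

\begin{proof}
Write $\hat x=(x,y)\in\R^{n}\times\R^{2}$ and $Jx=(x,Qx)$. Let $f$ be admissible with $a'=f(t,a)$. For $\varepsilon>0$, consider the admissible system in $X_{n+2,-\Delta}$
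\[
\begin{cases}
\,\hat x_{k}'=f_{k}(t,\hat x_{k-1},\hat x_{k},\hat x_{k+1}),&1\leq k\leq n,\\
\,\hat x_{k}'=\varepsilon^{-1}(\hat x_{k-1}+\hat x_{k+1})+G_{k}(t,\hat x),&k=n+1,n+2,
\end{cases}
\]
where $G$ is given by \eqref{GO} and makes $Ja$ a solution. The terms containing $\varepsilon$ vanish on the range of $J$, so $G$ is independent of $\varepsilon$. If $\Pi$ exchanges the two coordinates of $\R^{2}$, the system reads
\[
x'=\hat f(t,x,y),\qquad y'=\varepsilon^{-1}\Pi(y-Qx)+G,\qquad\text{with }\hat f(t,x,Qx)=f(t,x).
\]
Let $R_{\varepsilon}=(I-\varepsilon\Pi\partial_{t})^{-1}$ on periodic functions and $R_{0}=I$. On each eigenline of $\Pi$, this operator is the convolution with an exponential probability density of scale $\varepsilon$. So it is uniformly bounded and $\|R_{\varepsilon}h-h\|\leq C\varepsilon\|h'\|$. Therefore
\[
\Psi_{\varepsilon}(x,y):=\bigl(\Phi,\,R_{\varepsilon}(Q\Phi-\varepsilon\Pi G)\bigr),\qquad
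\Phi:=(\partial_{t}+1)^{-1}(x+\hat f(\cdot,x,y)),
\]
is a completely continuous homotopy for $0\leq\varepsilon\leq1$.

For $\varepsilon>0$, $\Psi_{\varepsilon}$ is the fixed point operator of the enlarged system for a different choice of the linear part. Its degree on $\Omega_{\ell}(Ja)$ is thus $\pm d_{\ell}(Ja)$. The map $\Psi_{0}$ takes values in the range of $J$, and its degree is $d_{\ell}(a)$ by the reduction formula. For every $\varepsilon\geq0$ the fixed points avoid $Ja$, by Lemma~\ref{basic}$(i)$.

It remains to bound the fixed points in $\Omega_{\ell}(Ja)$ for small $\varepsilon$. They satisfy $\|x'\|\leq C(1+\|\hat x\|)$, so that $\|y-Qx\|\leq C\varepsilon(1+\|\hat x\|)$. Together with \eqref{local}, this gives
\[
\min|Wx|+\|x'-f(\cdot,x)\|\leq C(1+\varepsilon\|\hat x\|).
\]
By Lemma~\ref{basic}$(ii)$ we obtain $\|\hat x\|\leq C(1+\varepsilon\|\hat x\|)$, which is the required bound.
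\end{proof}

Next we show that cyclic systems of large dimension approximate $(CR)$. Keep $\mu$ fixed and let $(n,\Delta)$ vary subject to $\Delta\ii^{n}=\mu$. Define
\[
(S_{n}v)_{k}(t):=\operatorname{Re}\Bigl(\ii^{-k}\,n\int_{(k-1)/n}^{k/n}v(t,s)\,ds\Bigr),\qquad
(A_{n}x)_{k}:=\frac{n}{2}(x_{k-1}+x_{k+1}).
\]
Then $S_{n}W=I$. For smooth $v$, Taylor's formula gives
\begin{equation}\label{consist}
WS_{n}v=v+O(1/n),\qquad(\partial_{t}-A_{n})S_{n}v=S_{n}\db v+O(1/n),
\end{equation}
uniformly.

\begin{lemma}\label{disc}
Let $w$ be a skeleton of $(CR)$. For large $n$, $S_{n}w$ is a skeleton of $(O)$ and $d_{\ell}(S_{n}w)=\pm d_{\ell}(w)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{consist}. Let $F$ be given by \eqref{GCR} with $e=\db w$. It is smooth and compactly supported in $\zeta$. The $k$-th component of $S_{n}F(Wx)$ depends only on $t,x_{k-1},x_{k},x_{k+1}$, with a Lipschitz constant independent of $n$. So $A_{n}x+S_{n}F(Wx)$ is admissible for large $n$. By \eqref{consist} and Lemma~\ref{basic}$(iii)$, $S_{n}w$ solves an admissible system
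\begin{equation}\label{dsys}
x'=A_{n}x+S_{n}F(Wx)+G^{n}(t,x),\qquad\|G^{n}\|\leq C/n .
\end{equation}

\step{Step~1. Linear estimates.} Let $\|x\|_{2}^{2}=\frac1n\sum_{k=1}^{n}\int_{0}^{T}x_{k}^{2}$ and $D_{n}=\partial_{t}-A_{n}+1$. The matrix $A_{n}$ is symmetric, so
\[
\|D_{n}x\|_{2}^{2}=\|x'\|_{2}^{2}+\|(A_{n}-1)x\|_{2}^{2}.
\]
Its eigenvalues have the form $n\cos(j\pi/n)$, hence are either $0$ or at least $\sqrt2$ in modulus. Also, $|\partial_{s}Wx|=2|(A_{n}x)_{k}|$ on the $k$-th edge, and $\|S_{n}v\|_{2}\leq\|v\|_{L^{2}}$. It follows that
\[
K_{n}:=WD_{n}^{-1}S_{n}\qquad\text{and}\qquad K:=(\db+1)^{-1}
\]
are uniformly bounded from $L^{2}$ to $H^{1}$. They commute with $\partial_{t}$. By \eqref{consist}, $K_{n}h\to Kh$ in $L^{2}$ for smooth $h$, and hence for all $h\in L^{2}$. Finally, $\|x\|\leq C\sqrt n\,(\|x\|_{2}+\|x'\|_{2})$. Thus
\[
E_{n}(v):=WD_{n}^{-1}G^{n}(\cdot,S_{n}v)
\]
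tends to $0$ both in $H^{1}$ and in $\mathcal{Y}$, uniformly in $v$.

\step{Step~2. Homotopy.} Consider in $\mathcal{Y}$ the completely continuous homotopy
\begin{equation}\label{hom}
v=\bigl((1-\lambda)K+\lambda K_{n}\bigr)(v+F(v))+\lambda E_{n}(v),\qquad0\leq\lambda\leq1 .
\end{equation}
For $\lambda=0$ it is $(CR)$. For $\lambda=1$ the operator takes values in $W\mathcal{C}_{T}$, where the equation is \eqref{dsys}. So the degree at $\lambda=1$ on $\Omega_{\ell}(WS_{n}w)$ is $\pm d_{\ell}(S_{n}w)$.

Let $v^{n}$ be solutions of \eqref{hom} with $n\to\infty$ and $\min|v^{n}|\leq\|w\|+1$. Put $m_{n}=1+\|v^{n}\|$. By Step~1, $v^{n}/m_{n}$ is bounded in $H^{1}$. Hence $\partial_{t}(v^{n}+F(v^{n}))/m_{n}$ is bounded in $L^{2}$. Using Step~1 again, the first term on the right of \eqref{hom}, divided by $m_{n}$, is bounded in $L^{2}$ together with its derivatives $\partial_{t}$, $\partial_{s}$ and $\partial_{t}\partial_{s}$. Such a family is relatively compact in $\mathcal{Y}$, by the Cauchy--Schwarz inequality for its Fourier series.

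If $m_{n}\to\infty$ along a subsequence, a limit $u$ of $v^{n}/m_{n}$ satisfies $\db u=0$ and $\|u\|=1$, and it has a zero. This is impossible. So $m_{n}$ is bounded, and a subsequence of $v^{n}$ converges uniformly to a solution of $(CR)$, which avoids $w$.

Consequently, for large $n$, all solutions of \eqref{hom} with $\min|v|\leq\|w\|+1$ are uniformly bounded and stay at a fixed positive distance from $w$. Since $WS_{n}w\to w$, the degree is constant along \eqref{hom} on $\Omega_{\ell}(WS_{n}w)$, and this set contains the same solutions of $(CR)$ as $\Omega_{\ell}(w)$.
\end{proof}

The three lemmas lead to the main result of this section. The bound on $\ell$ will be needed when the nonlinearity has arbitrary growth.

\begin{theorem}\label{index}
Let $a$ be a skeleton of $(O)$ of order $N$. Suppose that every difference $z$ of two of its strands satisfies
\begin{equation}\label{Lam}
|\db Wz|\leq\Lambda|Wz|\qquad\text{almost everywhere}.
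\end{equation}
Then there is $\ell\in\Z$ such that $d_{\ell}(a)\neq0$ and $|\ell|\leq(\Lambda+1)NT$.
\end{theorem}

\begin{proof}
Mollifying $Wa$, we obtain a smooth skeleton $w$, as close to $Wa$ as we wish, with $|\db(w_{i}-w_{j})|\leq2\Lambda|w_{i}-w_{j}|$. By Lemma~\ref{CR}, $d_{\ell}(w)\neq0$ for some $\ell$.

To estimate $\ell$, reduce to $\mu=1$, which replaces $2\Lambda$ by $\Lambda'=2\Lambda+\pi$. The skeleton then solves $(CR)$ for the admissible field
\[
F(\zeta)=\min_{j}\bigl(\operatorname{Re}\db w_{j}+\Lambda'|\zeta-w_{j}|\bigr)
+\ii\min_{j}\bigl(\operatorname{Im}\db w_{j}+\Lambda'|\zeta-w_{j}|\bigr).
\]
This equation has a solution $v\in\Omega_{\ell}(w)$. Formula \eqref{similar}, applied to $v-w$, gives $2\pi|\ell|\leq\sqrt2\,\Lambda'NT$. Hence $|\ell|\leq(\Lambda+1)NT$.

It remains to compare $a$ with $w$. By a shift of the indices, Lemma~\ref{stab} applies at any vertex. We apply it $m$ times at each vertex and reach dimension $n'=n(2m+1)$. Each original edge is now followed by $2m$ null edges. Of these $2m+1$ edges, $m+1$ have the direction of the original one. We distribute the displacement evenly among them by a linear homotopy. This only reparametrizes the polygons, so it is a homotopy of skeletons of $(O)$.

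The resulting skeleton $\hat a$ satisfies $d_{\ell}(\hat a)=\pm d_{\ell}(a)$, and $W\hat a\to Wa$ uniformly as $m\to\infty$. For large $m$, both $W\hat a$ and $WS_{n'}w$ are close to $Wa$. So the segment from $\hat a$ to $S_{n'}w$ consists of skeletons. By Lemma~\ref{disc}, $d_{\ell}(a)=\pm d_{\ell}(w)\neq0$.
\end{proof}

\section{Periodic solutions to cyclic feedback systems: closing lemma and a priori bounds}\label{s5}

Let $x'=f(t,x)$ be the system of Theorem~\ref{main} or of Theorem~\ref{main2}, written in $X$. Suppose that it has a solution bounded on a half-line. The locally uniform limits of its translates by multiples of $T$ form a nonempty compact set of entire solutions, invariant under translation by $T$. Let $\mathcal{K}$ be a minimal compact invariant subset. We may assume that $\mathcal{K}$ contains no $T$-periodic solution. Fix $R_{0}>\sup_{b\in\mathcal{K}}\|b\|$.

For $R>R_{0}$, let $\psi$ be a bounded odd $\mathcal{C}^{1}$ function with $\psi(y)=y$ for $|y|\leq R$ and $0\leq\psi'<1$ elsewhere. Define the truncated field
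\[
f^{R}_{k}(t,x):=f_{k}\bigl(t,\psi(x_{k-1}),\psi(x_{k}),\psi(x_{k+1})\bigr)+x_{k+1}-\psi(x_{k+1}),
\]
where the argument $x_{k-1}$ is absent for $(\mathscr{S})$. It is the uniform limit of the admissible fields $f_{k}^{R}+\varepsilon\psi(x_{k+1})$. Let $\Sigma_{R}$ be the compact set given by Lemma~\ref{stable} for $f^{R}$ and $\rho=2R_{0}$.

\begin{lemma}\label{pairs}
There is $L>0$ such that, for all $y\in\mathcal{K}\cup\Sigma_{R}$ and $b\in\mathcal{K}$, the linear system with matrix $\int_{0}^{1}\partial_{x}f^{R}(t,b+\lambda(y-b))\,d\lambda$ belongs to $\mathcal{L}(L)$. Its solution $y-b$ is regular if $y\in\Sigma_{R}$, and also if $y=b(\cdot+jT)\neq b$.
\end{lemma}

\begin{proof}
If no $L$ works, compactness and translation invariance give a pair $(y,b)$ for which some $c_{k}^{+}$ vanishes identically. This is impossible in Theorem~\ref{main2}. In Theorem~\ref{main} it implies that $b_{k+1}$ takes values in $E$, so it is constant. By strict monotonicity, the equation for $b_{k+1}$ then shows that $b_{k+2}$ is $T$-periodic. Going around the cycle, we find that $b$ is $T$-periodic, a contradiction.

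By minimality, $b(\cdot+j_{\nu}T)\to b$ for some $j_{\nu}\to+\infty$. So the last assertion follows from Lemma~\ref{reg}$(i)$.
\end{proof}

\begin{lemma}[Closing lemma]\label{closing}
There are $\Lambda>0$ and skeletons $a^{\nu}$ satisfying \eqref{Lam}, with $|a^{\nu}(t)|<R_{0}$, such that
\[
\|(a^{\nu})'-f(\cdot,a^{\nu})\|\to0,\qquad
\sup_{t}\ \min_{b\in\mathcal{K}}|a^{\nu}(t)-b(t)|\to0 .
\]
Neither $\Lambda$ nor $a^{\nu}$ depends on $R$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{pairs} only for pairs in $\mathcal{K}$, where the truncation plays no role. If $\mathcal{K}$ contains a subharmonic solution, we take it as $a^{\nu}$, and \eqref{Lam} follows from Lemma~\ref{reg}$(ii)$.

Otherwise, fix an element of $\mathcal{K}$ and choose the two closest among its values at times $0,T,\dots,\nu T$. After a translation we obtain $b=b^{\nu}\in\mathcal{K}$ and $N=N_{\nu}$ such that, writing $b^{(j)}=b(\cdot+jT)$,
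\begin{equation}\label{closest}
0<r_{\nu}:=|b^{(N)}(0)-b(0)|\leq|b^{(i)}(0)-b^{(j)}(0)|,\qquad0\leq i<j\leq N,
\end{equation}
and $r_{\nu}\to0$. For large $\nu$ we have $N\geq2$, because $\mathcal{K}$ is compact and has no $T$-periodic element.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ for $t\geq T/2$. Set
\[
a^{\nu}:=(1-\chi)b+\chi b^{(N)}\quad\text{on }[0,NT].
\]
Its $NT$-periodic extension is of class $\mathcal{C}^{1}$. Both quantities in the statement are $O(r_{\nu})$, by Gronwall's inequality.

We have to study the differences of the strands on $[0,T]$. For two strands with nonzero indices, Lemma~\ref{reg}$(ii)$ applies directly. The other differences are
\[
z=(1-\chi)u+\chi\tilde u,\qquad u=b-b^{(j)},\quad\tilde u=b^{(N)}-b^{(j)},\quad0<j<N .
\]
Put $\varrho=|u(0)|+|\tilde u(0)|$. Then $|z|+|z'|\leq C\varrho$ on $[0,T]$. So it suffices to prove that $|Wz|\geq c\varrho$ there, with $c>0$ independent of $j$ and of large $\nu$. Suppose that this fails along a sequence. Up to a subsequence, one of the following two cases occurs.

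If $r_{\nu}/\varrho\to0$, then $z-u=o(\varrho)$ and $|u|\geq\varrho/C$ on $[0,T]$. This contradicts Lemma~\ref{reg}$(ii)$ for $u$.

If $r_{\nu}/\varrho$ is bounded away from zero, then $\varrho\to0$. We may assume that $b$, $b^{(j)}$ and $b^{(N)}$ converge to one element of $\mathcal{K}$, and that $u/\varrho\to U$ and $\tilde u/\varrho\to\tilde U$. Both limits solve the variational equation along that element. By \eqref{closest},
\[
0<|U(0)-\tilde U(0)|\leq\min\{|U(0)|,|\tilde U(0)|\}.
\]
Hence $U$, $\tilde U$ and $U-\tilde U$ are nontrivial, and they are regular by Lemma~\ref{reg}$(i)$. The same inequality shows that no convex combination of $U$ and $\tilde U$ is zero. By Lemma~\ref{reg}$(iii)$, all these combinations are regular. So the limit of $Wz/\varrho$ has no zeros, again a contradiction.
\end{proof}

\begin{proposition}\label{trunc}
For each $R>R_{0}$ there is $\eta_{R}>0$ with the following property. For all large $\nu$, the system $x'=f^{R}(t,x)$ has a $T$-periodic solution $x\in\Omega_{\ell}(a^{\nu})$ with $|\ell|\leq(\Lambda+1)N_{\nu}T$ and $|W(x-a^{\nu})|\geq\eta_{R}$.
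\end{proposition}

\begin{proof}
By Lemma~\ref{pairs} and compactness, $|W(y-b)|\geq2\eta_{R}>0$ for all $y\in\Sigma_{R}$ and $b\in\mathcal{K}$. Hence $|W(y-a^{\nu})|\geq\eta_{R}$ for large $\nu$. By Lemma~\ref{stable} and Theorem~\ref{index}, we have $\deg(f^{R},\Omega_{\ell}(a^{\nu}))=d_{\ell}(a^{\nu})\neq0$ for some $\ell$ in the stated range.
\end{proof}

To finish, we show that $\|x\|\leq R$ for a suitable $R$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $B_{0}=R_{0}$. Using $(f_{2})$, choose inductively $B_{j+1}>B_{j}$ such that, for all $k$ and $t_{0}$,
\begin{equation}\label{B}
u'=f_{k}(t,u,\pm B_{j}),\quad|u(t_{0})|\leq R_{0}
\quad\Longrightarrow\quad|u(t)|<B_{j+1}\ \text{ for }|t-t_{0}|\leq T .
\end{equation}
Fix an integer $q\geq3+2(\Lambda+1)T$ and $R>B_{nq}$. Let $x$, $\ell$ and $a=a^{\nu}$, of order $N$, be given by Proposition~\ref{trunc}. Set $z=x-a$.

At a zero of $z_{k}$ we have $|z_{k+1}|\geq\eta_{R}$. The function $f_{k}^{R}$ is strictly increasing in $x_{k+1}$, and the defect of $a^{\nu}$ tends to zero. So, fixing $\nu$ large and recalling that $z$ is regular, we have
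\begin{equation}\label{cross}
z_{k}(t)=0\quad\Longrightarrow\quad z_{k}'(t)z_{k+1}(t)>0,\quad z_{k}'(t)z_{k-1}(t)<0 .
\end{equation}
Thus $z_{0}+\ii z_{1}$ always crosses the imaginary axis clockwise, and $z_{0}$ has exactly $2|\ell|$ zeros in a period $NT$. A \textit{nodal interval} of $z_{k}$ is a compact interval between two consecutive zeros. We call a nodal interval of $z_{0}$ \textit{small} if $|x_{0}|\leq R_{0}$ on it.

\step{Step~1. There exists a small interval.} Suppose not. Call \textit{crossing} a zero of one of the functions $x_{0}-a_{0}(\cdot+jT)$. There are finitely many crossings in a period. By \eqref{cross}, the direction of a crossing is the sign of $x_{1}-a_{1}(\cdot+jT)$.

If crossings exist, then $|x_{0}|>R_{0}$ somewhere. So the components of $\{|x_{0}|\leq R_{0}\}$ are compact intervals with $|x_{0}|=R_{0}$ at the ends. On such a component each of the above functions has at most one zero, since otherwise there would be a small interval. The direction of this crossing is determined by the sign of $x_{0}$ at the left end, and so it does not depend on $j$.

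Hence there is a continuous $T$-periodic function $\phi$ whose sign at each crossing is the direction of that crossing, and which vanishes only where $|x_{0}|>R_{0}$. If there are no crossings, we take $\phi=1$. The loops
\[
x_{0}+\ii(x_{1}+\lambda\phi),\qquad\lambda\geq0,
\]
avoid all strands of $a_{0}+\ii a_{1}=Wa(\cdot,0)$. For large $\lambda$ they lie outside the square $[-R_{0},R_{0}]^{2}$, which contains the strands, and so they can be pushed radially to infinity. Thus $x$ is not linked with $a$, a contradiction.

\step{Step~2. Propagation of bounds.} We claim that, for $j<nq$, if $|x_{k+1}|\leq B_{j}$ on a nodal interval $I'$ of $z_{k+1}$, then $|x_{k}|\leq B_{j+1}$ on every nodal interval $I$ of $z_{k}$ which meets $I'$.

Suppose that $z_{k}\geq0$ on $I=[t_{1},t_{2}]$, the other case being symmetric. Then $x_{k}>-R_{0}$ on $I$. By \eqref{cross}, $z_{k+1}$ has exactly one zero in $I$, where it passes from positive to negative. So $I'$ contains either the part of $I$ before this zero or the part after it.

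In the first case $x_{k+1}\leq B_{j}$ on all of $I$, because $x_{k+1}\leq a_{k+1}$ after the zero. Hence $x_{k}'\leq f_{k}^{R}(t,x_{k},B_{j})$ on $I$. By periodicity, $|x_{k}|<R_{0}$ at all times in $t_{1}+T\Z$. Forward comparison from these times and \eqref{B} give $x_{k}\leq B_{j+1}$ on $I$. The truncation does not affect the comparison solutions, as $B_{j+1}<R$.

In the second case $x_{k}'\geq f_{k}^{R}(t,x_{k},-B_{j})$ on $I$. Backward comparison from the times in $t_{2}+T\Z$ gives the same bound. The claim is proved.

By Step~1 and \eqref{cross}, every component of $z$ has zeros, so its nodal intervals cover $\R$. We apply the claim $n$ times, starting from $z_{n}=\Delta z_{0}$. We find that, if $|x_{0}|\leq B_{j}$ on a nodal interval of $z_{0}$ and $j+n\leq nq$, then $|x|\leq B_{j+n}$ on that interval and $|x_{0}|\leq B_{j+n}$ on the next one.

\step{Step~3. Conclusion.} Let $I_{0}$ be a small interval, with right end $t_{0}$, and let $I_{1},I_{2},\dots$ be the following nodal intervals of $z_{0}$. Take $t^{*}\in[t_{0},t_{0}+T]$ with $|x(t^{*})|=\|x\|$, say $t^{*}\in I_{m}$. Let $I_{m'}$ be the last small interval with $m'\leq m$.

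The intervals $I_{m'+1},\dots,I_{m-1}$ lie in $[t_{0},t_{0}+T]$. On them $x_{0}$ alternately goes above $R_{0}$ and below $-R_{0}$. Since $x_{0}$ is $T$-periodic, $z_{0}$ has at least $N(m-m'-2)$ zeros in a period $NT$. Therefore
\[
m-m'+1\leq3+2|\ell|/N\leq q .
\]
Step~2 gives $\|x\|\leq B_{nq}<R$. Hence $x$ is a $T$-periodic solution of $(\mathscr{S})$. The converse implication is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For each $R$, let $x^{R}$ be a solution given by Proposition~\ref{trunc}. Suppose by contradiction that $\|x^{R}\|>R$ for all $R$. Monotonicity and linear growth give, with $C$ independent of $R$,
\[
\pm f_{k}^{R}(t,x)\leq C\bigl(1+|x_{k}|+[x_{k-1}]_{\pm}+[x_{k+1}]_{\pm}\bigr).
\]
So, along a sequence $R\to\infty$, the functions $x^{R}/\|x^{R}\|$ converge uniformly to a nonzero Lipschitz $T$-periodic function $z$ with
\[
\pm z_{k}'\leq C\bigl(|z_{k}|+[z_{k-1}]_{\pm}+[z_{k+1}]_{\pm}\bigr).
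\]
Hence $z$ solves a system \eqref{lin} with bounded $T$-periodic coefficients. Moreover, by \eqref{local}, for every $k$ there is a time at which $z_{k}=z_{k+1}=0$.

On the set of indices with $z_{k}\not\equiv0$, draw an arrow $k\to k\pm1$ when $c_{k}^{\pm}$ is not zero almost everywhere. Choose a strongly connected component with no outgoing arrow. It consists of consecutive indices, and the corresponding components of $z$ solve a closed linear system. If there is just one index $k$, then $z_{k}$ never vanishes. Otherwise the closed system belongs to some class $\mathcal{L}(L)$, possibly of smaller dimension and with zero coupling between its two ends. By Lemma~\ref{reg}$(i)$, two consecutive components never vanish together. In both cases we reach a contradiction.
\end{proof}

\section{Concluding remarks}\label{s6}

We first show that both hypotheses of Theorem~\ref{main} are needed.

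\begin{remark}
The cyclic structure is not enough without $(f_{1})$. For $n=3$, the shears $x_{k}\mapsto x_{k}+cx_{k+1}$ generate $SL_{3}(\R)$, and so they generate $\operatorname{diag}(1,-1,-1)$. Switching on one coupling at a time, we obtain a smooth globally Lipschitz system $x_{k}'=f_{k}(t,x_{k+1})$ with Poincar\'e map
\[
(x_{1},x_{2},x_{3})\mapsto(x_{1}+\cos x_{2},-x_{2},-x_{3}).
\]
This map has no fixed points, while $(0,\pi/2,0)$ has period two. $\hfill\lhd$
\end{remark}

\begin{remark}
Condition $(f_{2})$ cannot be dropped, even for $n=2$. Conjugate the rigid rotation of $\C$ with period $2T$ by a compactly supported diffeomorphism which sends $0,1,-1$ to $0,1,2$. Write the resulting flow $\zeta(t)$ in the variables $x_{1}+\ii x_{2}=e^{-2\pi\ii Mt/T}\zeta$. For a large integer $M$, condition $(f_{1})$ holds. The only $T$-periodic solution is $0$, and there is a $2T$-periodic solution $a$ with $a_{1}(0)=1$ and $a_{1}(T)=2$.

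Take a smooth $T$-periodic function $m$ with $m<a_{1}$ and $m(0)>0$. In the variables $\log(x_{1}-m(t))$ and $x_{2}$ we obtain a system on $\R^{2}$ which satisfies $(f_{1})$ and has a subharmonic solution, but has no $T$-periodic solution. $\hfill\lhd$
\end{remark}

\begin{remark}\label{noplane}
One might hope to place a subharmonic orbit on a topological plane in $X$ all of whose nonzero differences are regular, and then apply Theorem~\ref{massera}. Such a plane would give, through $W$, a loop of embeddings of the plane into $\C$. The braid $\beta$ of Lemma~\ref{CR} would then be a power of the full twist.

This need not be the case. Let $\gamma$ be a smooth $N$-periodic curve whose integer translates form a pseudo-Anosov braid $\alpha$, and let $w(t,s)=\gamma(t/T+Ns)$. For large even $n$, $S_{n}w$ is a subharmonic solution of an admissible system, by Lemma~\ref{basic}$(iii)$. Its braid $\beta=\alpha^{N}$ is pseudo-Anosov. $\hfill\lhd$
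\end{remark}

Differentiability is used in an essential way in Lemma~\ref{closing}. We do not know whether Corollary~\ref{cor} remains true when the $g_{k}$ are merely homeomorphisms of $\R$.

\appendix
\section{Auxiliary results on equivariant degree and braids}\label{app}

The first result is the formula of Bartsch and Mawhin \cite{BM}; see also \cite{IV}. It extends to unbounded sets by excision.

\begin{theorem}\label{S1}
Let a circle act continuously by linear isometries on a Banach space $\mathcal{Y}$, with fixed subspace $\mathcal{Y}_{0}$. Let $\Omega$ be an invariant open set and let $\Phi$ be a completely continuous equivariant map whose fixed point set in $\Omega$ is compact. Then
\[
\deg_{LS}(I-\Phi,\Omega,0)=\deg_{LS}\bigl((I-\Phi)|_{\mathcal{Y}_{0}},\Omega\cap\mathcal{Y}_{0},0\bigr).
\]
If $\mathcal{Y}_{0}=\{0\}\subseteq\Omega$, the right-hand side is $1$.
\end{theorem}

Braids are elements of $\pi_{1}(\mathrm{Conf}_{N})$. A braid is \textit{periodic} if one of its positive powers is a power of the full twist. The following facts are due to Thurston, Birman--Lubotzky--McCarthy, Ker\'ekj\'art\'o, Eilenberg, Bessis--Digne--Michel and Gonz\'alez-Meneses--Wiest. They can all be found in \cite[Sections~2--5]{GW}.

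\begin{theorem}\label{braids}
Let $\alpha$ be a braid with $N$ strands.
\begin{itemize}
\item[$(a)$] If $\alpha$ is neither periodic nor pseudo-Anosov, it has a nonempty canonical reduction system. This is a family of disjoint curves, each enclosing more than one and fewer than $N$ points, which is preserved by every braid commuting with $\alpha$. The braids preserving $N'$ disjoint discs with $N/N'$ points each are determined by their tubular and interior braids. That is, they form the fundamental group of the space of $N'$-point configurations in which each point is labelled by an element of $\mathrm{Conf}_{N/N'}$, a small copy of each label being inserted at its point.
\item[$(b)$] If $\alpha$ is pseudo-Anosov, its centralizer is isomorphic to $\Z^{2}$.
\item[$(c)$] If $\alpha$ is periodic, it is conjugate to a rigid rotation $e^{\ii\vartheta\sigma}Z_{0}$, $0\leq\sigma\leq1$, with $\vartheta\in2\pi\mathbb{Q}$ and $e^{\ii\vartheta}Z_{0}=Z_{0}$. Every braid commuting with this rotation is represented by a loop of configurations invariant under $e^{\ii\vartheta}$.
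\end{itemize}
\end{theorem}

The last lemma is the Nielsen theory argument of \cite{Ga,Ko}, in the form needed above. See \cite{Bo} for the properties of pseudo-Anosov maps.

\begin{lemma}\label{nielsen}
Let $P$ be an orientation-preserving homeomorphism of $\C$ and let $Z$ be a finite invariant set containing no fixed point. Suppose that the isotopy class of $P$ relative to $Z$ is pseudo-Anosov, and let $p\neq0$ be an integer. Consider the fixed points of $P$ whose closed orbit in the mapping torus of $P^{p}|_{\C\setminus Z}$ is not freely homotopic into the end at $\infty$. They form a compact set, open in the fixed point set, and their total index is at least $1$.
\end{lemma}

\begin{proof}
A fixed point is excluded exactly when some path joining it to $\infty$ in $\C\setminus Z$ is homotopic, through such paths, to its image under $P^{p}$.

Choose an isotopy $P_{\lambda}$ of the sphere, relative to $Z\cup\{\infty\}$, from $P$ to a pseudo-Anosov map $\varphi$. Being excluded is a locally constant property of the pairs $(\lambda,\zeta)$ with $P_{\lambda}(\zeta)=\zeta$. All fixed points near $\infty$ are excluded, and there are no fixed points near $Z$. So the remaining pairs form a compact set, and the total index does not depend on $\lambda$.

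No fixed point of $\varphi$ in $\C$ is excluded. Indeed, $\varphi^{p}$ multiplies the two transverse measures of a homotopy class of paths to $\infty$ by factors different from $1$, and these measures are not both zero. A fixed point of $\varphi$ with $m$ prongs has index $1$ or $1-m$, and the Lefschetz number on the sphere is $2$. Hence the total index is $2-\operatorname{ind}(\varphi,\infty)\geq1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BM} T.~Bartsch, J.~Mawhin, The Leray--Schauder degree of $S^{1}$-equivariant operators associated to autonomous neutral equations in spaces of periodic functions, J. Differential Equations 92 (1991) 90--99.
\bibitem{BSZM} T.~Ben-Avraham, G.~Sharon, Y.~Zarai, M.~Margaliot, Dynamical systems with a cyclic sign variation diminishing property, IEEE Trans. Automat. Control 65 (2020) 941--954.
\bibitem{BGVW} J.~B.~van den Berg, R.~Ghrist, R.~C.~Vandervorst, W.~W\'ojcik, Braid Floer homology, J. Differential Equations 259 (2015) 1663--1721.
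\bibitem{Bi} G.~Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85 (1957) 219--227.
\bibitem{Bo} P.~Boyland, Topological methods in surface dynamics, Topology Appl. 58 (1994) 223--298.
\bibitem{CQZ} A.~Capietto, D.~Qian, F.~Zanolin, Periodic solutions for differential systems of cyclic feedback type, Differential Equations Dynam. Systems 7 (1999) 99--120.
\bibitem{CLM} S.-N.~Chow, K.~Lu, J.~Mallet-Paret, Floquet bundles for scalar parabolic equations, Arch. Rational Mech. Anal. 129 (1995) 245--304.
\bibitem{FZ} G.~Feltrin, F.~Zanolin, An application of coincidence degree theory to cyclic feedback type systems associated with nonlinear differential operators, arXiv:1610.01851.
\bibitem{FHP} J.~Franks, M.~Handel, K.~Parwani, Fixed points of abelian actions on $S^{2}$, Ergodic Theory Dynam. Systems 27 (2007) 1557--1581.
\bibitem{Ga} J.-M.~Gambaudo, Periodic orbits and fixed points of a $C^{1}$ orientation-preserving embedding of $D^{2}$, Math. Proc. Cambridge Philos. Soc. 108 (1990) 307--310.
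\bibitem{GZ} M.~Gao, D.~Zhou, Dynamics of a class of time-period strongly 2-cooperative system: integer-valued Lyapunov function and embedding property of limit sets, arXiv:2401.08137.
\bibitem{GVV} R.~Ghrist, J.~B.~van den Berg, R.~C.~Vandervorst, Morse theory on spaces of braids and Lagrangian dynamics, Invent. Math. 152 (2003) 369--432.
\bibitem{GW} J.~Gonz\'alez-Meneses, B.~Wiest, On the structure of the centralizer of a braid, Ann. Sci. \'Ecole Norm. Sup. 37 (2004) 729--757.
\bibitem{IV} J.~Ize, A.~Vignoli, Equivariant degree theory, De Gruyter, 2003.
\bibitem{Ko} B.~Kolev, Point fixe li\'e \`a une orbite p\'eriodique d'un diff\'eomorphisme de $\R^{2}$, C. R. Acad. Sci. Paris S\'er. I Math. 310 (1990) 831--833.
\bibitem{KZ} M.~A.~Krasnosel'ski\u{\i}, P.~P.~Zabre\u{\i}ko, Geometrical methods of nonlinear analysis, Springer, 1984.
\bibitem{LC} P.~Le Calvez, Propri\'et\'es dynamiques des diff\'eomorphismes de l'anneau et du tore, Ast\'erisque 204 (1991).
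\bibitem{MKS} W.~Magnus, A.~Karrass, D.~Solitar, Combinatorial group theory, Interscience, 1966.
\bibitem{MPS} J.~Mallet-Paret, H.~L.~Smith, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems, J. Dynam. Differential Equations 2 (1990) 367--421.
\bibitem{Ma} J.~L.~Massera, The existence of periodic solutions of systems of differential equations, Duke Math. J. 17 (1950) 457--475.
\bibitem{Or} R.~Ortega, Periodic differential equations in the plane: a topological perspective, De Gruyter, 2019.
\bibitem{HS90} H.~L.~Smith, A discrete Lyapunov function for a class of linear differential equations, Pacific J. Math. 144 (1990) 345--360.
\bibitem{HS91} H.~L.~Smith, Periodic tridiagonal competitive and cooperative systems of differential equations, SIAM J. Math. Anal. 22 (1991) 1102--1109.
\bibitem{RS} R.~A.~Smith, Massera's convergence theorem for periodic nonlinear differential equations, J. Math. Anal. Appl. 120 (1986) 679--708.
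\bibitem{Te} I.~Tere\v{s}\v{c}\'ak, Dynamical systems with discrete Lyapunov functionals, Ph.D. thesis, Comenius University, Bratislava, 1994.
\bibitem{WWZ} Y.~Wang, W.~Wu, H.~Zhou, Global convergence for time-periodic systems with negative feedback and applications, arXiv:2501.00370.
\end{thebibliography}

\end{document}
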